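\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[T1]{fontenc}

\newcommand{\meas}{\mathcal{M}}
\newcommand{\MTX}{\meas_T(X)}
\newcommand{\Mmax}{\meas_{\max}}
\newcommand{\htop}{h_{\mathrm{top}}}
\newcommand{\KK}{\widehat K}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\title[Vague specification and the entropy function]{The entropy function of a system with the vague specification property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

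\begin{abstract}
Bulda\u{g}, Jacelon and Kwietniak proved that ergodic measures are dense for every surjective system with the vague specification property, so that its invariant measures form a point or the Poulsen simplex. We strengthen this to a description of the simplex together with its entropy function. If that function is upper semicontinuous with a finite positive maximum, then the pair is determined, up to an affine homeomorphism and a rescaling of entropy, by the simplex of measures of maximal entropy. Every metrisable Choquet simplex occurs in this role. If the topological entropy is infinite, then there is only one possible pair. Without either assumption, density extends from ergodic measures to closed faces of prescribed shape carrying a prescribed upper semicontinuous entropy function. Surjectivity is not needed, and partial shadowing can replace vague specification.

For the proof we write entropy as a series of upper semicontinuous affine functions whose values can be lowered independently along ergodic measures. The affine homeomorphisms are then obtained by a back-and-forth argument based on Lazar's selection theorem.
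\end{abstract}

\maketitle

\section{Introduction}

A theorem on density of ergodic measures is also a classification theorem. Lindenstrauss, Olsen and Sternfeld \cite{LOS} showed that, apart from the point, there is just one metrisable Choquet simplex with dense extreme points, the Poulsen simplex. They also showed that every affine homeomorphism between two of its proper closed faces extends to the whole simplex. Thus Sigmund's density theorem \cite{Sig} says that all nontrivial systems with the periodic specification property have the same simplex $\MTX$ of invariant measures.

Sigmund's hypothesis has been weakened many times. Most of its variants imply the vague specification property of Kamae \cite{Kamae}, which Can and Trilles \cite{CT} identified with asymptotic average shadowing. Bulda\u{g}, Jacelon and Kwietniak \cite{BJK} proved that ergodic measures are dense for every surjective system with this property. Can and Kulczycki \cite{CK} then observed that the same proof works for surjective systems with average shadowing.

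The simplex $\MTX$ carries a distinguished affine function, the entropy $h$, and it is the pair $(\MTX,h)$ that governs pressure and equilibrium states (see \cite{IP}). Several refinements of density take $h$ into account. Entropy density was proved by Pfister and Sullivan \cite{PS} under the approximate product property, and by Konieczny, Kupsa and Kwietniak \cite{KKK} for chain mixing $\bar d$-approachable shifts. It is suggested in \cite{CT} that vague specification may imply it too. Density of ergodic measures of entropy $t$ in the set $\{h\ge t\}$, for $t$ below the topological entropy, was obtained by Li and Oprocha \cite{LO}, by Sun \cite{Sun} and, for amenable groups, by Zhang and Ren \cite{ZR}, under tracing assumptions combined with semicontinuity of entropy or asymptotic entropy expansiveness. These results produce individual measures. They do not say how many different pairs $(\MTX,h)$ there are. The Poulsen property cannot decide this, since by a theorem of Downarowicz and Serafin \cite{DS} every bounded nonnegative upper semicontinuous affine function on a metrisable simplex is the entropy function of a subshift.

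We show that vague specification leaves very little freedom. Our only dynamical assumption is Yaari's partial shadowing property \cite{Yaari}, which follows from the assumptions of \cite{BJK} and \cite{CK}, and we do not require surjectivity. There are three results.

The first (Theorem~\ref{thm:main-faces}) applies to all such systems. Ergodic measures are dense, and so are whole closed faces with prescribed entropy. More precisely, let $\Psi$ be a continuous affine map from a simplex $L$ to $\MTX$, and let $w$ be an upper semicontinuous affine function with $0\le w\le h\circ\Psi$ and $\max w<\htop(X)$. Then $\Psi$ is a uniform limit of affine embeddings $\Phi$ onto closed faces with $h\circ\Phi=w$. The case in which $L$ is a point gives entropy density.

The second (Theorem~\ref{thm:main-class}\ref{it:usc}) is a complete classification when $h$ is upper semicontinuous and $0<\htop(X)<\infty$. The only invariant of the pair $(\MTX,h/\htop(X))$ is the simplex of measures of maximal entropy, and every simplex is a value of this invariant. For example, if a subshift of positive entropy has vague specification and one measure of maximal entropy, then its invariant measures correspond to those of the full $2$-shift under an affine homeomorphism that multiplies entropy by a constant. We know of no earlier proof of this even for the full $3$-shift. The extension theorem of \cite{LOS} also has a counterpart with entropy.

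The third (Theorem~\ref{thm:main-class}\ref{it:inf}) says that all such systems of infinite topological entropy have the same pair $(\MTX,h)$. We do not classify the remaining systems, whose entropy is bounded but not upper semicontinuous. Proposition~\ref{prop:nonusc} shows that for them the measures of maximal entropy are no longer a complete invariant.

As in \cite{KKK,BJK}, we obtain ergodic measures by building them on pseudo-orbits and then tracing. We attach symbolic labels to the orbits, arranged in countably many layers, and control the entropy of each layer separately. A generic continuous choice of labels splits $h$ into upper semicontinuous summands that can be lowered independently. The rest is convex geometry, and its main tool is Lazar's selection theorem \cite{Lazar}, a standard device in the theory of the Poulsen simplex. Two other known ideas are used: partitions cut at random levels of continuous functions, from the theory of entropy structures \cite{Dow}, and the functional representation lemma of information theory \cite{EGK}.

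\section{Definitions and notation}

A \emph{system} $(X,T)$ is a continuous map $T$ of a nonempty compact metric space $(X,\rho)$ into itself, with $\rho\le1$. We give $\MTX$ the weak$^*$ topology. We write $h(\mu)\in[0,\infty]$ for the entropy of $\mu\in\MTX$, so that $\htop(X)=\sup h$, and we put $\Mmax(X)=\{\mu:h(\mu)=\htop(X)\}$. We abbreviate ``upper semicontinuous'' to \emph{usc}.

\begin{defn}
For a sequence $(x_j)_{j\ge0}$ in $X$ put $d_j=\rho(Tx_j,x_{j+1})$, and call $\limsup_n\frac1n\sum_{j<n}\rho(T^jz,x_j)$ the \emph{tracing error} of $z\in X$. The system has the \emph{asymptotic average shadowing property} if every sequence with $\frac1n\sum_{j<n}d_j\to0$ admits a point with tracing error $0$. It has the \emph{average shadowing property} if for every $\eps>0$ there is $\delta>0$ such that a point with tracing error less than $\eps$ exists whenever, for some $N$, we have $\frac1n\sum_{j<n}d_{k+j}<\delta$ for all $n\ge N$ and $k\ge0$.
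\end{defn}

The \emph{vague specification property} is equivalent to asymptotic average shadowing \cite{CT}, and the reader may take this as its definition. It implies average shadowing, whether or not $T$ is surjective \cite{WOC}.

\begin{defn}[\cite{Yaari}, see also \cite{CK}]
A sequence $(x_j)_{j=0}^r$ with $r\ge1$ is a \emph{$\delta$-partial pseudo-orbit} if $\rho(Tx_j,x_{j+1})<\delta$ for more than $(1-\delta)r$ indices $j<r$. It is \emph{$\eps$-partially traced} by $z$ if $\rho(T^jz,x_j)<\eps$ for more than $(1-\eps)(r+1)$ indices $j\le r$. The system has the \emph{partial shadowing property} if for every $\eps>0$ there is $\delta>0$ such that every $\delta$-partial pseudo-orbit is $\eps$-partially traced.
\end{defn}

\begin{lemma}\label{lem:partial}
Average shadowing, and hence vague specification, implies partial shadowing.
\end{lemma}

\begin{proof}
Let $\delta_0$ correspond to $\eps^2$ in the definition of average shadowing, and fix $r_0>3/\delta_0$. Take $\delta<\min(\delta_0/3,1/r_0)$. In a $\delta$-partial pseudo-orbit with $r\le r_0$ every jump is smaller than $\delta$, so $x_0$ traces it within $\eps$ if $\delta$ is small enough. If $r>r_0$, repeat the sequence periodically. The mean jump over a period is less than $2\delta+1/r_0<\delta_0$, so some point has tracing error less than $\eps^2$. Its mean error over some single period is then less than $\eps^2$. By Markov's inequality an iterate of this point $\eps$-partially traces $(x_j)_{j=0}^r$.
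\end{proof}

By a \emph{simplex} we mean a nonempty metrisable Choquet simplex. We regard it as a norm-compact subset of a Hilbert space. The space of continuous affine real functions on $K$ is denoted by $A(K)$. Pairs $(K,h)$ and $(K',h')$, each consisting of a simplex and a function on it, are \emph{isomorphic} if $h'\circ\Phi=h$ for some affine homeomorphism $\Phi\colon K\to K'$. We use the following standard facts (see \cite{Alfsen}).
\begin{enumerate}[label=\textnormal{(S\arabic*)}]
\item\label{S1} The convex hull of a closed face $F$ and finitely many extreme points outside $F$ is a closed face. A continuous affine map on $F$ extends continuously and affinely to this hull with arbitrary values at the added points. Here $F$ may be empty.
\item\label{S2} A bounded affine usc function $w$ satisfies $w=\inf\{f\in A(K):f>w\}$, and its value at the barycentre of a probability measure is its integral.
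\item\label{S3} For continuous $f$, the envelope $\hat f=\inf\{g\in A(K):g>f\}$ equals $f$ at extreme points. For $q(x)=\|x\|^2$, the envelope $\hat q$ is affine and usc, and $\hat q(x)>q(x)$ if $x$ is not extreme.
\end{enumerate}

The next notion is the form of density that we shall prove and use.

\begin{defn}\label{def:flex}
A finite or infinite sequence $(v_k)$ of affine usc functions $K\to[0,\infty)$ is \emph{flexible} if the following holds. Whenever $x\in K$ and $0\le t_k\le v_k(x)$ for $k=1,\dots,n$, there are extreme points $e_m\to x$ with $v_k(e_m)\to t_k$ for $k=1,\dots,n$.
\end{defn}

\begin{remark}\label{rem:avoid}
Suppose that some $v_k$ is not identically zero, so that $K$ is not a point. Then the $e_m$ can be chosen distinct and outside a given proper closed face $F$. Indeed, take $y\notin F$ with $y\ne x$. For any finite set $E$ and all small $s>0$, the point $(1-s)x+sy$ lies outside the closed set $F\cup E$, and we may apply the definition to this point and the numbers $(1-s)t_k$.
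\end{remark}

\section{Examples}

Surjective systems with specification, weak specification or almost specification have the vague specification property, and so do certain minimal and certain proximal subshifts; see \cite{BJK,CT,KLO}. Expansive systems have bounded usc entropy functions, and with specification they have exactly one measure of maximal entropy \cite{Bowen}. The full shift over any infinite compact metric alphabet has specification and infinite entropy.

Our first construction gives the range of the invariant. It uses gaps that cost more entropy than they create, as do the examples with several measures of maximal entropy in \cite{KOR,Pavlov}.

\begin{prop}\label{prop:range}
For every simplex $L$ there is a subshift $X$ with the vague specification property such that $\htop(X)=\log2$ and $\Mmax(X)$ is affinely homeomorphic to $L$.
\end{prop}

\begin{proof}
By \cite{DS} there is a subshift $Z$ of entropy zero whose simplex is affinely homeomorphic to $L$. Let $Y=Z\times\{0,1\}^\Z$. Bernoulli systems are disjoint from systems of entropy zero, so $\Mmax(Y)$ consists of the products of invariant measures on $Z$ with the uniform Bernoulli measure. It is therefore affinely homeomorphic to $L$.

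Let $N_n$ be the number of words of length $n$ in $Z$, and put $g(n)=\lceil\log_2(4n^2N_n)\rceil$. Then $g$ is nondecreasing and $g(n)/n\to0$. Add a symbol $*$ to the alphabet of $Y$. Let $X$ consist of the sequences in which every star-free word is a word of $Y$, and every star-free word of length $n\ge1$ that is preceded by a star is preceded by $g(n)$ stars. If $w_1,\dots,w_r$ are words of $X$ and $m_i\ge g(|w_i|)$, then
\[
{*}^\infty\,w_1\,{*}^{m_2}\,w_2\cdots{*}^{m_r}\,w_r\,{*}^\infty\in X.
\]
So $X$ has the weak specification property, and hence vague specification \cite{CT,KLO}.

It remains to show that an ergodic measure $\mu$ on $X$ that is carried neither by $Y$ nor by the constant sequence of stars has $h(\mu)<\log2$. Almost every point splits uniquely into blocks $b={*}^mw$, where $w$ is a maximal star-free word and $m\ge g(|w|)$. Summing over all possible blocks gives
\[
\theta:=\sum_b2^{-|b|}\le\sum_{n\ge1}N_n2^{1-g(n)}\le\sum_{n\ge1}\frac1{2n^2}<1.
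\]
Induce on the set where a block begins. Let $(p_b)$ be the distribution of that block and $\ell$ its mean length, which is finite by Kac's formula. By Abramov's formula and Jensen's inequality,
$\ell\,h(\mu)\le-\sum_bp_b\log p_b\le\ell\log2+\log\theta<\ell\log2$.
\end{proof}

The second construction shows that semicontinuity cannot be dropped from the classification in finite entropy.

\begin{prop}\label{prop:nonusc}
There are infinitely many systems with specification, finite positive entropy and $\Mmax(X)=\emptyset$ whose pairs $(\MTX,h/\htop(X))$ are pairwise non-isomorphic.
\end{prop}

\begin{proof}
Ruette \cite{Ruette} constructed a mixing interval map $Z$ of finite entropy with no measure of maximal entropy. Mixing interval maps have specification \cite{Blokh}. The product $X_m$ of $Z$ with the full $m$-shift also has specification and no measure of maximal entropy. Hence its entropy function is not usc, and
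$D_m=\sup_\mu(\limsup_{\nu\to\mu}h(\nu)-h(\mu))$ is positive. The entropy of the marginal on the shift is usc, and $h$ exceeds it by a number in $[0,\htop(Z)]$. Thus $D_m\le\htop(Z)$. The isomorphism invariant $D_m/(\htop(Z)+\log m)$ is positive and tends to $0$, so it takes infinitely many values.
\end{proof}

\section{Continuous affine selections}

Let $L$ and $K$ be simplices. For $R\subseteq L\times K$ we write $R(l)=\{x:(l,x)\in R\}$. We call $R$ \emph{regular} if it is convex, its sections $R(l)$ are nonempty and closed, and $\{l:R(l)\cap U\ne\emptyset\}$ is open for every open $U\subseteq K$.

\begin{thm}[Lazar \cite{Lazar}]\label{thm:lazar}
Let $R\subseteq L\times K$ be regular and let $F$ be a closed face of $L$, possibly empty. Every continuous affine map $F\to K$ with graph in $R$ extends to a continuous affine map $L\to K$ with graph in $R$.
\end{thm}

\begin{remark}\label{rem:slater}
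Let $R$ be defined by finitely many inequalities $a_i(l)\le b_i(x)$, where $a_i$ and $b_i$ are bounded, affine and usc. If some $\omega\in K$ has $b_i(\omega)>\max a_i$ for all $i$, then $R$ is regular. Indeed, if $x\in R(l)$ and $0<s\le1$, then $(1-s)x+s\omega$ satisfies the inequalities strictly at $l$, and so it belongs to $R(l')$ for all $l'$ near $l$.
\end{remark}

We need to combine regular constraints with open ones.

\begin{lemma}\label{lem:select}
Let $R\subseteq L\times K$ be regular, and let $W\subseteq L\times K$ be an open convex set such that $W\cap R$ projects onto $L$. Then every continuous affine map $\varphi$ on a closed face of $L$ (possibly empty) with graph in $W\cap R$ extends to a continuous affine map on $L$ with graph in $W\cap R$.
\end{lemma}

\begin{proof}
By regularity, the projection of $O\cap R$ to $L$ is open for every open $O\subseteq L\times K$. Hence there are finitely many balls $O_j$, with closures in $W$, such that the projections of the sets $O_j\cap R$ cover $L$. The convex hull of these closures and the graph of $\varphi$ is a compact subset of $W$. Let $W_0$ be an open convex neighbourhood of it with $\overline{W_0}\subseteq W$. The relation with sections $\overline{(W_0\cap R)(l)}$ is regular, contains the graph of $\varphi$, and lies in $W\cap R$. Apply Theorem~\ref{thm:lazar}.
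\end{proof}

\section{Labelled orbits}

Fix a system $(X,T)$. Let $\Sigma=(\{0,1\}^\N)^{\N_0}$ with the shift $S$. A point $\xi\in\Sigma$ is an array with columns indexed by time and rows, called \emph{layers}, indexed by $k=1,2,\dots$. Let $\KK$ be the simplex of invariant measures of $T\times S$, and let $p\colon\KK\to\MTX$ be the marginal map.

For finite Borel partitions $\cP,\cQ$ of $X\times\Sigma$ and $\lambda\in\KK$, put
\[
h_\lambda(\cP\mid\cQ)=h_\lambda(\cP\vee\cQ)-h_\lambda(\cQ)=\inf_n\tfrac1nH_\lambda(\cP^n\mid\cQ^n),
\]
where $\cP^n=\bigvee_{j<n}(T\times S)^{-j}\cP$. This quantity is affine in $\lambda$, subadditive in $\cP$ and nonincreasing in $\cQ$. It is usc at every $\lambda$ for which $\cP$ and $\cQ$ have null boundaries. Let $h_\lambda(\cP\mid X)$ and $h_\lambda(\cP\mid\Sigma)$ be its infima over partitions $\cQ$ of $X$ and of $\Sigma$, respectively. For a given $\lambda$ it suffices to use partitions $\cQ$ with $\lambda$-null boundaries. So these two functions are affine in $\lambda$, subadditive in $\cP$, and usc wherever $\cP$ has null boundary.

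Let $\cQ_k$ be the clopen partition according to the first $k$ entries of column $0$, with $\cQ_0$ trivial. Fix continuous functions $f_k\colon X\to[0,1]$ such that for all $x\ne x'$ some $f_k$ is $0$ at $x$ and $1$ at $x'$. For $\tau\in(0,1)$ let $\cP_{k,\tau}$ be the partition into $\{f_k\le\tau\}$ and $\{f_k>\tau\}$. For any choice of $\tau_k\in(0,1)$, the partitions $\cP_{k,\tau_k}$ separate the points of $X$. Define
\begin{gather*}
h_k(\lambda)=h_\lambda(\cQ_k),\qquad u_k(\lambda)=h_k(\lambda)-h_{k-1}(\lambda)=h_\lambda(\cQ_k\mid\cQ_{k-1}),\\
\alpha_k(\lambda)=h_\lambda(\cQ_k\mid X),\qquad
\beta_k(\lambda)=\int_0^1h_\lambda(\cP_{k,\tau}\mid\Sigma)\,d\tau,\qquad
\gamma=\sum_{k\ge1}2^{-k}(\alpha_k+\beta_k).
\end{gather*}
All these functions are bounded, nonnegative, affine and usc on $\KK$. For $\beta_k$ this follows from Fatou's lemma, because for each $\lambda$ the partition $\cP_{k,\tau}$ has null boundary for all but countably many $\tau$. The series defining $\gamma$ converges uniformly.

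\begin{lemma}\label{lem:entropy}
Let $\lambda\in\KK$.
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item\label{it:sum} If $\gamma(\lambda)=0$, then $h(p\lambda)=\sum_ku_k(\lambda)$.
\item\label{it:fibre} If $\lambda_m\to\lambda$ and $p\lambda_m=p\lambda$ for all $m$, then
\[
h_k(\lambda)-\alpha_k(\lambda)\le\liminf_mh_k(\lambda_m)\le\limsup_mh_k(\lambda_m)\le h_k(\lambda).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\mu=p\lambda$. The sum in \ref{it:sum} equals $\sup_kh_k(\lambda)$, the entropy of the marginal on $\Sigma$. From $\alpha_k(\lambda)=0$ we get $h_k(\lambda)\le h(\mu)$. Since $\beta_k(\lambda)=0$, we can choose $\tau_k$ with $h_\lambda(\cP_{k,\tau_k}\mid\Sigma)=0$. Then $h_\mu(\bigvee_{k\le n}\cP_{k,\tau_k})\le\sup_kh_k(\lambda)$, and the left side tends to $h(\mu)$.

For \ref{it:fibre}, let $\cP$ be a partition of $X$ with $\mu$-null boundary. We have $h_k(\lambda_m)\ge h_\mu(\cP)-h_{\lambda_m}(\cP\mid\cQ_k)$. By semicontinuity,
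\[
\liminf_mh_k(\lambda_m)\ge h_\mu(\cP)-h_\lambda(\cP\mid\cQ_k)=h_k(\lambda)-h_\lambda(\cQ_k\mid\cP).
\]
Take the supremum over $\cP$. The last inequality in \ref{it:fibre} holds because $h_k$ is usc.
\end{proof}

A \emph{labelling} is a continuous affine map $\sigma\colon\MTX\to\KK$ with $p\circ\sigma=\mathrm{id}$.

\begin{lemma}\label{lem:labelling}
For every $\lambda\in\KK$ and every neighbourhood $U$ of $\lambda$ there is a labelling $\sigma$ with $\sigma(p\lambda)\in U$ and $\gamma\circ\sigma=0$. In particular, the relation $\{(p\lambda,\lambda):\lambda\in\KK\}$ is regular.
\end{lemma}

\begin{proof}
Put $\mu=p\lambda$. We may assume that $U$ is defined by the integrals of finitely many continuous functions that depend only on $x$ and on the first $\ell$ columns of the first $n$ layers. Take $N>\ell$, and let $\mathcal B$ be the set of binary arrays with $n$ rows and $N$ columns, ordered in any way. Let $\pi(x)$ be the conditional distribution under $\lambda$, given $x$, of the initial array of this size in $\xi$. Choose a continuous map $\tilde\pi$ from $X$ to the probability vectors on $\mathcal B$ with $\int\|\tilde\pi-\pi\|_1\,d\mu<1/N$.

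Let $\tau=(\tau_0,\tau_1,\dots)\in(0,1)^{\N_0}$. Let $b(x,\tau_0)$ be the first element of $\mathcal B$ at which the cumulative sum of $\tilde\pi(x)$ exceeds $\tau_0$. Define $\xi_\tau(x)\in\Sigma$ as follows. Its first $n$ layers form the concatenation $b(x,\tau_0)\,b(T^Nx,\tau_0)\,b(T^{2N}x,\tau_0)\cdots$, and its layer $n+k$ is the itinerary of $x$ with respect to $\cP_{k,\tau_k}$. Then $\xi_\tau\circ T^N=S^N\circ\xi_\tau$. For $\nu\in\MTX$ put
\[
\sigma_\tau(\nu)=\frac1N\sum_{m<N}(T\times S)^m_*(\mathrm{id},\xi_\tau)_*\nu,\qquad
\sigma(\nu)=\int\sigma_\tau(\nu)\,d\tau,
\]
where $d\tau$ is the product of Lebesgue measures. These are invariant measures with marginal $\nu$. For each $x$, the map $\xi_\tau$ is continuous at $x$ for almost every $\tau$. By dominated convergence, $x\mapsto\int f(x,\xi_\tau(x))\,d\tau$ is continuous for every continuous $f$. Thus $\sigma$ is a labelling.

Under $\sigma_\tau(\nu)$, the point $x$ is a Borel function of $\xi$, so $\beta_k=0$. Given $x$, there are at most $N2^{kN}$ possibilities for the first $k$ layers of $\xi$, so $\alpha_k=0$. Hence $\gamma(\sigma_\tau(\nu))=0$, and $\gamma(\sigma(\nu))=0$ by \ref{S2}.

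Let $f$ be one of the functions defining $U$. For $m\le N-\ell$, the function $f\circ(T\times S)^m$ depends only on $x$ and the initial array, and $b(x,\tau_0)$ has distribution $\tilde\pi(x)$. Therefore $|\int f\,d\sigma(\mu)-\int f\,d\lambda|\le(1+2\ell)\|f\|_\infty/N$, and $\sigma(\mu)\in U$ for large $N$. Finally, if $U$ is open, then $\sigma(\nu)\in U$ for all $\nu$ near $\mu$. This gives regularity.
\end{proof}

The next proposition is the only place where tracing is used.

\begin{prop}\label{prop:dynamic}
Suppose that $(X,T)$ has the partial shadowing property. Let $\lambda\in\KK$ and let $0\le t_k\le u_k(\lambda)$ for $k\le n$. Then there are ergodic measures $\lambda_N\to\lambda$ with $u_k(\lambda_N)\to t_k$ for $k\le n$.
\end{prop}

\begin{proof}
Fix $N$. Let $A_k$ be the word formed by the first $N$ symbols of layer $k$, and let $A_{<k}=(A_1,\dots,A_{k-1})$. As $N\to\infty$ we have $H_\lambda(A_k\mid A_{<k})=Nu_k(\lambda)+o(N)$.

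We first lower these conditional entropies. Generate a random point of $X\times\Sigma$ with law $\lambda$ in the following way. Take independent uniform variables $U_1,\dots,U_n$. Define $A_k$ successively as a function of $A_{<k}$ and $U_k$ with the correct conditional distribution, and then draw the point from $\lambda$ conditioned on $A_1,\dots,A_n$. Independently, choose a random set $I\subseteq\{1,\dots,n\}$ that omits $k$ with probability $\theta_k$, where $\theta_ku_k(\lambda)=t_k$. Put $Z=(I,(U_k)_{k\in I})$.

If $k\in I$, then $A_{<k}$ and $Z$ determine $A_k$. Given a value of $I$ that omits $k$, the variable $U_k$ is independent of $(A_{<k},Z)$, so $Z$ does not change the conditional law of $A_k$ given $A_{<k}$. Hence the conditional law $\kappa_Z$ of our point given $Z$ satisfies
\[
\mathbb E\,\kappa_Z=\lambda,\qquad
\mathbb E\,H_{\kappa_Z}(A_k\mid A_{<k})=\theta_kH_\lambda(A_k\mid A_{<k})=Nt_k+o(N).
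\]
By the law of large numbers we can choose, for each $N$, values $\kappa_1,\dots,\kappa_r$ of $\kappa_Z$ so that, as $N\to\infty$,
\begin{equation}\label{eq:blocks}
\bar\kappa:=\frac1{rN}\sum_{j\le r}\sum_{m<N}(T\times S)^m_*\kappa_j\to\lambda,\qquad
\frac1{rN}\sum_{j\le r}H_{\kappa_j}(A_k\mid A_{<k})\to t_k.
\end{equation}

Now draw an infinite sequence of independent points whose laws run periodically through $\kappa_1,\dots,\kappa_r$. Concatenate their orbit segments of length $N$, and shift the result by an independent amount, uniform in $\{0,\dots,rN-1\}$. This gives a stationary ergodic process $(x_m,\eta_m)_{m\ge0}$ with values in $X\times\Sigma$. The law of $(x_0,\eta_0)$ is $\bar\kappa$, and $x_1\ne Tx_0$ with probability at most $1/N$. Let $\zeta\in\Sigma$ be the array whose column $m$ is column $0$ of $\eta_m$. The first $\ell$ columns of $\zeta$ and $\eta_0$ agree with probability at least $1-\ell/N$. The first $k$ layers of $\zeta$ form a randomly shifted concatenation of independent identically distributed blocks of length $rN$, so their entropy is
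\begin{equation}\label{eq:zeta}
\frac1{rN}\sum_{j\le r}H_{\kappa_j}(A_1,\dots,A_k).
\end{equation}

Let $\delta$ correspond to $\eps$ in the definition of partial shadowing, and suppose that $1/N<\delta$. Take a generic realisation of the process in which the indices with $x_{m+1}\ne Tx_m$ have density at most $1/N$. For large $M$, the sequence $(x_m)_{m<M}$ is $\eps$-partially traced by a point $z_M$. Take a limit point of the empirical measures, up to time $M$, of the pair formed by the realisation and $z_M$. It is a joining of the process with a $T$-invariant measure, and $\int\rho(x_0,z)\le2\eps$, where $z$ is the coordinate in $X$. Since the process is ergodic, some ergodic component of the joining has the same properties.

Let $\lambda_N$ be the law of $(z,\zeta)$ under such a component, where $\eps=\eps_N$ tends to $0$ slowly enough. Then $\lambda_N$ is ergodic. The distance between $(z,\zeta)$ and $(x_0,\eta_0)$ tends to $0$ in probability, so $\lambda_N\to\lambda$. By \eqref{eq:blocks} and \eqref{eq:zeta}, $u_k(\lambda_N)\to t_k$.
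\end{proof}

\section{Splitting the entropy function}

We transfer the functions $u_k$ to $\MTX$ by means of a generic labelling.

\begin{thm}\label{thm:split}
If $(X,T)$ has the partial shadowing property, then $h=\sum_{k\ge1}v_k$ for a flexible sequence $(v_k)$ on $\MTX$.
\end{thm}

\begin{proof}
Let $\cS$ be the set of labellings with the uniform metric. It is nonempty and complete. We apply Lemma~\ref{lem:select} to the regular relation of Lemma~\ref{lem:labelling}.

For $\eps>0$, the set of $\sigma\in\cS$ with $\gamma\circ\sigma<\eps$ is open, since $\gamma$ is usc and $\sigma$ has compact image. It is also dense. Indeed, given $\sigma$ and $\delta>0$, Lemma~\ref{lem:labelling} shows that the open convex set $\{(\mu,\lambda):\|\lambda-\sigma\mu\|<\delta,\ \gamma(\lambda)<\eps\}$ satisfies the hypothesis of Lemma~\ref{lem:select}. Hence $\cS_0=\{\sigma:\gamma\circ\sigma=0\}$ is a dense $G_\delta$ set.

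Fix a closed ball $B\subseteq\MTX$, numbers $t_1,\dots,t_n\ge0$ and $\eps>0$. Let $O$ be the set of $\sigma\in\cS$ satisfying at least one of the following conditions.
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item\label{it:a} No $\mu\in B$ has $u_k(\sigma\mu)\ge t_k$ for all $k\le n$.
\item\label{it:b} There is an ergodic $e$ within $\eps$ of $B$ such that $|h_k(\lambda)-(t_1+\dots+t_k)|<\eps$ for all $k\le n$ and all $\lambda$ in some neighbourhood of $\sigma e$ in $p^{-1}(e)$.
\end{enumerate}
Condition \ref{it:a} is open by semicontinuity and compactness of $B$. Condition \ref{it:b} is open by its form.

To see that $O$ is dense, let $\sigma\in\cS_0$ violate \ref{it:a} at $\mu\in B$, and let $\delta>0$. Proposition~\ref{prop:dynamic} gives ergodic $\lambda_N\to\sigma\mu$ with $u_k(\lambda_N)\to t_k$. The measures $e_N=p\lambda_N$ are ergodic and tend to $\mu$, so $\|\lambda_N-\sigma e_N\|\to0$. Also $\alpha_k(\lambda_N)\to0$, because $\alpha_k$ is usc and vanishes at $\sigma\mu$. For large $N$, Lemma~\ref{lem:select} with the face $\{e_N\}$ gives a labelling $\sigma'$ within $\delta$ of $\sigma$ such that $\sigma'e_N=\lambda_N$. By Lemma~\ref{lem:entropy}\ref{it:fibre}, $\sigma'$ satisfies \ref{it:b} if $N$ is large enough.

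Let the centre of $B$ range over a countable dense set, and let its radius, the $t_k$ and $\eps$ be rational. By Baire's theorem some $\sigma\in\cS_0$ lies in all the resulting sets $O$. Put $v_k=u_k\circ\sigma$. These functions are nonnegative, affine and usc, and their sum is $h$ by Lemma~\ref{lem:entropy}\ref{it:sum}. If $0\le t_k\le v_k(\mu)$ with $t_k$ rational, then \ref{it:a} fails for every ball containing $\mu$, so \ref{it:b} provides the ergodic measures required in Definition~\ref{def:flex}. Arbitrary $t_k$ are approximated from below by nonnegative rationals.
\end{proof}

\section{Faces with prescribed entropy}

This section and the next contain no dynamics.

\begin{prop}\label{prop:faces}
Let $(v_k)$ be a flexible sequence on a simplex $K$, and let $h=\sum_kv_k$. Let $\Psi\colon L\to K$ be a continuous affine map from a simplex $L$, and let $w$ be an affine usc function on $L$ with $0\le w\le h\circ\Psi$ and $\max w<\sup h$. Then $\Psi$ is a uniform limit of affine homeomorphisms $\Phi$ of $L$ onto closed faces of $K$ such that $h\circ\Phi=w$.
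\end{prop}

\begin{proof}
Put $V_n=v_1+\dots+v_n$ and fix $\omega$ with $h(\omega)>\max w$. After replacing $\Psi$ by $(1-s)\Psi+s\omega$ with small $s$, we may assume that $h\circ\Psi>w$. For each $l$ there is then $n$ such that $V_n(\Psi l)>w(l')$ for all $l'$ near $l$. Given $\delta_0>0$, compactness provides $n$ such that $V_n(\omega)>\max w$ and each section $R(l)$ of
\[
R=\{(l,x):V_n(x)\ge w(l)\}
\]
contains a point at distance less than $\delta_0$ from $\Psi l$. The relation $R$ is regular by Remark~\ref{rem:slater}. Let $\cS$ be the set of continuous affine maps with graph in $R$. It is complete in the uniform metric, and by Lemma~\ref{lem:select} it contains a map within $\delta_0$ of $\Psi$. It suffices to show that a generic $\Phi\in\cS$ has the required properties.

Let $D$ be a countable dense subset of $A(L)$, and let $q,\hat q$ be the functions on $K$ from \ref{S3}. For $m\ge n$ and $f,g\in D$ with $f>w$, let $O$ be the set of $\Phi\in\cS$ such that
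\begin{enumerate}[label=\textnormal{(\arabic*)}]
\item\label{c1} $V_m\circ\Phi<f$;
\item\label{c2} $|g'\circ\Phi-g|<1/m$ for some $g'\in A(K)$;
\item\label{c3} either $\hat q\circ\Phi<g+1/m$, or $q(\Phi l)>g(l)$ for some $l$.
\end{enumerate}
The set $O$ is open. To prove density, fix $\Phi\in\cS$ and $\delta>0$ so small that $\|x-x'\|<\delta$ implies $|q(x)-q(x')|<1/m$.

Let $l\in L$. Moving $\Phi l$ towards $\omega$, we find $x$ with $\|x-\Phi l\|<\delta/2$ and $V_n(x)>w(l)$. Choose $c,c'$ with $w(l)<c<c'<\min(f(l),V_n(x))$. Apply flexibility at $x$ with $t_1+\dots+t_n\in(c,c')$ and $t_k=0$ for $n<k\le m$. By Remark~\ref{rem:avoid}, there are infinitely many extreme points $e$ with
\[
\|e-\Phi l\|<\delta/2,\qquad c<V_n(e)\le V_m(e)<c'.
\]
On some neighbourhood $N_l$ of $l$ we have $w<c$, $f>c'$, $|g-g(l)|<1/m$ and $\|\Phi-\Phi l\|<\delta/2$. Cover $L$ by finitely many sets $N_{l_j}$, and choose corresponding extreme points $e_j$ that are distinct. They are affinely independent, so some $g'\in A(K)$ has $g'(e_j)=g(l_j)$ for all $j$.

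Let $W$ be the set of pairs $(l,x)$ satisfying
\[
\|x-\Phi l\|<\delta,\qquad V_m(x)<f(l),\qquad|g'(x)-g(l)|<1/m,
\]
and, in case $q\circ\Phi\le g$ on $L$, also $\hat q(x)<g(l)+1/m$. This set is open and convex. Since $\hat q(e_j)=q(e_j)$, the set $W\cap R$ contains each $N_{l_j}\times\{e_j\}$. Lemma~\ref{lem:select} gives a map in $\cS$ with graph in $W$. It satisfies \ref{c1} and \ref{c2}. It satisfies the first alternative in \ref{c3} if $q\circ\Phi\le g$, and otherwise the second one, provided $\delta$ is small. So $O$ is dense.

Let $\Phi$ lie in all the sets $O$. By \ref{c1} and \ref{S2}, we have $w\le V_n\circ\Phi\le V_m\circ\Phi\le w$ for all $m\ge n$, so $h\circ\Phi=w$. By \ref{c2}, $\Phi$ is injective. By \ref{c3}, $\hat q\circ\Phi\le g$ whenever $g\in D$ and $g\ge q\circ\Phi$. For extreme $l$, \ref{S3} now gives $\hat q(\Phi l)\le q(\Phi l)$, so $\Phi l$ is extreme.

It follows that for every $l$ the unique measure on the extreme points of $K$ representing $\Phi l$ is carried by $\Phi(L)$. If $\Phi l$ is a proper convex combination of $x$ and $x'$, then by uniqueness the measures representing $x$ and $x'$ are carried by $\Phi(L)$ as well. Thus $\Phi(L)$ is a face.
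\end{proof}

\section{Back and forth}

Let $K,K'$ be simplices and let $\varphi\colon F\to F'$ be an affine homeomorphism between proper closed faces, which may both be empty. Let $R,R'\subseteq K\times K'$ be convex sets containing the graph of $\varphi$. We look for an affine homeomorphism $K\to K'$ with graph in $R\cap R'$, and we find it by shrinking open sets.

\begin{defn}
A set $W\subseteq K\times K'$ is \emph{admissible} if it is open, convex and contains the graph of $\varphi$, the set $W\cap R$ projects onto $K$, and $W\cap R'$ projects onto $K'$. The pair $(R,R')$ is \emph{balanced} if the following conditions hold, both as written and with $(K,F,R,\varphi)$ and $(K',F',R',\varphi^{-1})$ exchanged.
\begin{enumerate}[label=\textnormal{(B\arabic*)}]
\item\label{B1} The relation $R\subseteq K\times K'$ is regular.
\item\label{B2} For every admissible $W$, every $y\in K'$ and every $\eps>0$ there are a point $y^*\in K'$ and a neighbourhood $N$ of $y$, contained in the open $\eps$-ball about $y^*$, such that the conditions
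\begin{equation}\label{eq:witness}
(e,y^*)\in W\cap R,\qquad\{e\}\times N\subseteq W\cap R'
\end{equation}
hold either for infinitely many extreme points $e\notin F$, or for a point $e\in F$ with $\varphi e=y^*$.
\end{enumerate}
\end{defn}

The \emph{width} of $W$ is the supremum of the diameters of the horizontal and vertical sections of $\overline W$.

\begin{lemma}\label{lem:shrink}
If $(R,R')$ is balanced, then every admissible set contains admissible sets of arbitrarily small width.
\end{lemma}

\begin{proof}
Fix an admissible $W$ and $\eps>0$. Cover $K'$ by finitely many neighbourhoods $N_j$ from \ref{B2}, with corresponding points $y_j^*$. Choose $e_j$ as in \ref{B2}, so that those outside $F$ are distinct. By \ref{S1}, $\varphi$ extends to the closed face spanned by $F$ and the $e_j$, with $e_j\mapsto y_j^*$. The graph of this extension lies in the convex set $W\cap R$. By Lemma~\ref{lem:select} it extends further to a continuous affine map $\Phi\colon K\to K'$ with graph in $W\cap R$. Put
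\[
W_1=\{(x,y)\in W:\|\Phi x-y\|<\eps\}.
\]
Then $W_1\cap R$ contains the graph of $\Phi$, and $W_1\cap R'$ contains each $\{e_j\}\times N_j$. So $W_1$ is admissible, and the sections of $\overline{W_1}$ over points of $K$ have diameter at most $2\eps$. Repeat the argument inside $W_1$ with the roles exchanged.
\end{proof}

\begin{lemma}\label{lem:limit}
Let $(R_n,R_n')$ be balanced pairs and let $W_n$ be admissible for $(R_n,R_n')$. Suppose that the sequences $R_n$, $R_n'$ and $W_n$ are nonincreasing and that the width of $W_n$ tends to $0$. Then $\varphi$ extends to an affine homeomorphism $K\to K'$ with graph in every $R_n\cap R_n'$.
\end{lemma}

\begin{proof}
The set $\bigcap_n\overline{W_n}$ is compact and convex, and all its horizontal and vertical sections are single points. So it is the graph of an affine homeomorphism $\Phi$ extending $\varphi$. Given $x$, choose $y_m$ with $(x,y_m)\in W_m\cap R_m$. Then $y_m\to\Phi x$, and $y_m$ lies in the closed set $R_n(x)$ for $m\ge n$. Hence $(x,\Phi x)\in R_n$. The argument for $R_n'$ is symmetric.
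\end{proof}

In the next two proofs we fix points $\omega\in K$ and $\omega'\in K'$, and we write $x_s=(1-s)x+s\omega$ and $y_s=(1-s)y+s\omega'$ for $x\in K$, $y\in K'$ and $0<s<1$.

\begin{prop}\label{prop:usc}
Let $h$ and $h'$ be functions on $K$ and $K'$ with maximum $1$, each of which forms a flexible sequence of length one. Suppose that $F\supseteq\{h=1\}$, $F'\supseteq\{h'=1\}$ and $h'\circ\varphi=h$ on $F$. Then $\varphi$ extends to an isomorphism of $(K,h)$ with $(K',h')$.
\end{prop}

\begin{proof}
Choose $\omega,\omega'$ with $h(\omega)=h'(\omega')=1$, and put
\[
R=\{(x,y):h(x)\le h'(y)\},\qquad R'=\{(x,y):h(x)\ge h'(y)\}.
\]
The set $K\times K'$ is admissible. By Lemmas~\ref{lem:shrink} and~\ref{lem:limit} and by symmetry, it suffices to check \ref{B1} and \ref{B2}.

The sections $R(x)$ are closed and contain $\omega'$. If $y\in R(x)$, then $h'(y_s)>h(x)$ or $h'(y_s)=1$. In both cases $y_s\in R(z)$ for all $z$ near $x$. This proves \ref{B1}.

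Let $W$ be admissible and let $y\in K'$. If $h'(y)=1$, then \eqref{eq:witness} holds for $y^*=y$, $e=\varphi^{-1}y$ and any small $N$. Suppose that $h'(y)<1$. Choose $x$ with $(x,y)\in W\cap R'$, and small open sets $U\ni x$ and $U'\ni y$ with $U\times U'\subseteq W$. Take $s$ with $x_s\in U$ and $y^*:=y_s\in U'$. There is $c$ with
\[
h'(y)<c<h'(y_s)\le h(x_s).
\]
By Remark~\ref{rem:avoid}, infinitely many extreme points $e\in U\setminus F$ have $c<h(e)<h'(y_s)$. They satisfy \eqref{eq:witness} with the open set $N=U'\cap\{h'<c\}$.
\end{proof}

When the sums of two flexible sequences are unbounded, we match them by making their partial sums interlace.

\begin{prop}\label{prop:infinite}
Let $(v_k)$ and $(v_k')$ be flexible sequences on $K$ and $K'$ whose sums $h$ and $h'$ are unbounded. Then $(K,h)$ and $(K',h')$ are isomorphic.
\end{prop}

\begin{proof}
Take $F=F'=\emptyset$. If $h(z_m)\ge4^m$, then $\omega=\sum_{m\ge1}2^{-m}z_m$ has $h(\omega)=\infty$. Choose $\omega'$ in the same way. We shall choose integers $k_i\ge i$ one at a time, and define functions on $K\times K'$ by
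\[
a_i(x,y)=\sum_{k\le k_i}v_k(x)\quad(i\text{ odd}),\qquad
a_i(x,y)=\sum_{k\le k_i}v_k'(y)\quad(i\text{ even}),
\]
with $a_i=0$ for $i\le0$. We omit the variable on which $a_i$ does not depend. The choices will satisfy
\begin{equation}\label{eq:growth}
a_{j+1}(\omega,\omega')>\max a_j+\max a_{j-1}\qquad(j\ge0).
\end{equation}
In particular $a_{j+1}\ge a_{j-1}$. Once $k_1,\dots,k_n$ are chosen, consider the inequalities
\begin{equation}\label{eq:interlace}
a_j-a_i\le a_{j+1}-a_{i-1}\qquad(-1\le i<j<n,\ j-i\text{ even}).
\end{equation}
Let $R_n$ be defined by those with $j$ odd, and $R_n'$ by those with $j$ even. The two sides of each inequality are affine usc functions of different variables. All the inequalities hold at a point where $a_1\le a_2\le\dots\le a_n$. By \eqref{eq:growth},
\begin{equation}\label{eq:slack}
(a_{j+1}-a_{i-1})(\omega,\omega')>\max(a_j-a_i)
\end{equation}
for all $i,j$ as in \eqref{eq:interlace}.

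\emph{The pair $(R_n,R_n')$ is balanced.} Condition \ref{B1} follows, in both directions, from \eqref{eq:slack} and Remark~\ref{rem:slater}. For \ref{B2}, let $W$ be admissible, let $y\in K'$, and choose $x$ with $(x,y)\in W\cap R_n'$. Put $b_{-1}=b_0=0$, $b_{n+1}=\infty$ and $b_i=a_i(y)$ for even $i\in[1,n]$. For odd $i\in[1,n]$ define recursively
\[
b_i=\min\{b_{i+1},\ b_{i-2}+a_i(x)-a_{i-2}(x)\}.
\]
Let $0\le j<n$ be even. Unwinding the recursion shows that $b_{j+1}$ equals $b_{j+2}$ or one of the numbers $b_i+a_{j+1}(x)-a_{i-1}(x)$ with $i=0,2,\dots,j$. Each of these is at least $b_j$; for $i<j$ this is \eqref{eq:interlace}. Therefore
\[
0\le b_1\le\dots\le b_n,\qquad0\le b_i-b_{i-2}\le a_i(x)-a_{i-2}(x)\quad(i\text{ odd}).
\]

Choose small open sets $U\ni x$ and $U'\ni y$ with $U\times U'\subseteq W$, and $s$ with $x_s\in U$ and $y^*:=y_s\in U'$. Put $c_i=(1-s)b_i+sa_i(\omega,\omega')$ for $-1\le i\le n$. By \eqref{eq:growth}, $c_1<\dots<c_n$. For even $i$ we have $c_i=a_i(y_s)$, and for odd $i\ge1$ we have $0\le c_i-c_{i-2}\le(a_i-a_{i-2})(x_s)$. These differences of the $a_i$ are sums over disjoint blocks of the sequence $(v_k)$. So flexibility gives distinct extreme points $e_m\in U$ with $a_i(e_m)\to c_i$ for odd $i$. For large $m$, the numbers $a_i(e_m,y_s)$ increase with $i$, and hence $(e_m,y_s)\in R_n$. For $i,j$ as in \eqref{eq:interlace} with $j$ even, the monotonicity of $(b_i)$ and \eqref{eq:slack} give
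\[
c_{j+1}-c_{i-1}>(1-s)(b_j-b_i)+s(b_j-b_i)=(a_j-a_i)(y).
\]
Since $a_j-a_i$ is usc, there is a neighbourhood $N\subseteq U'$ of $y$ with $\{e_m\}\times N\subseteq R_n'$ for all large $m$. This proves \ref{B2}. In the other direction exchange odd and even indices; the recursion then starts from $b_0=0$, and its initial term is handled by the case $i=-1$ of \eqref{eq:interlace}.

\emph{The induction.} Choose $k_1$ with $a_1(\omega)>0$, and let $W_1=K\times K'=R_1=R_1'$. Suppose that $W_n$ is admissible for $(R_n,R_n')$. We treat even $n$; the odd case is symmetric. The new inequalities have $j=n$, so $R_{n+1}=R_n$. By Lemma~\ref{lem:select}, some compact set $C\subseteq W_n\cap R_n'$ projects onto $K'$. Take $s>0$ such that $(x_s,y)\in W_n$ for all $(x,y)\in C$. These pairs lie in $R_n'$ by \eqref{eq:slack}. Since $h(\omega)=\infty$, we can choose $k_{n+1}$ with
\[
s\,a_{n+1}(\omega)>\max a_n+\max a_{n-1}.
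\]
Then \eqref{eq:growth} holds for $j=n$, and the pairs $(x_s,y)$ satisfy the new inequalities. Thus $W_n$ is admissible for $(R_{n+1},R_{n+1}')$. By Lemma~\ref{lem:shrink} it contains an admissible set $W_{n+1}$ of width less than $1/n$.

Lemma~\ref{lem:limit} now gives an affine homeomorphism $\Phi$ on whose graph all the inequalities \eqref{eq:interlace} hold. Those with $i\in\{-1,0\}$ say that $a_j\le a_{j+1}$ for every $j\ge1$. The odd and even terms of the sequence $a_j(x,\Phi x)$ therefore have the same limit, that is, $h(x)=h'(\Phi x)$.
\end{proof}

\section{Main results}

By Lemma~\ref{lem:partial}, the following theorems apply to all systems with vague specification or average shadowing, surjective or not.

\begin{thm}\label{thm:main-faces}
If $(X,T)$ has the partial shadowing property, then its ergodic measures are dense in $\MTX$. Moreover, let $L$ be a metrisable Choquet simplex, let $\Psi\colon L\to\MTX$ be continuous and affine, and let $w$ be an affine usc function on $L$ with $0\le w\le h\circ\Psi$ and $\max w<\htop(X)$. Then $\Psi$ is a uniform limit of affine homeomorphisms $\Phi$ of $L$ onto closed faces of $\MTX$ such that $h\circ\Phi=w$.

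In particular, if $0\le t\le h(\mu)$ and $t<\htop(X)$, then $\mu$ is a limit of ergodic measures of entropy exactly $t$.
\end{thm}

\begin{proof}
By Theorem~\ref{thm:split}, $h$ is the sum of a flexible sequence. Taking $t_1=0$ in Definition~\ref{def:flex} gives density of ergodic measures. The second assertion is Proposition~\ref{prop:faces}, and the last one is the case in which $L$ is a point.
\end{proof}

\begin{thm}\label{thm:main-class}
Let $(X,T)$ and $(X',T')$ have the partial shadowing property.
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item\label{it:usc} Suppose that both systems have usc entropy functions and finite positive topological entropy. Then the pairs
\[
\bigl(\MTX,\,h/\htop(X)\bigr)\quad\text{and}\quad\bigl(\meas_{T'}(X'),\,h/\htop(X')\bigr)
\]
are isomorphic if and only if $\Mmax(X)$ and $\Mmax(X')$ are affinely homeomorphic. If $F\supseteq\Mmax(X)$ and $F'\supseteq\Mmax(X')$ are proper closed faces, then every affine homeomorphism $F\to F'$ preserving normalised entropy extends to an isomorphism of these pairs. Every metrisable Choquet simplex occurs as $\Mmax(X)$ for such a system, even for a subshift with vague specification.
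\item\label{it:inf} If $\htop(X)=\htop(X')=\infty$, then $(\MTX,h)$ and $(\meas_{T'}(X'),h)$ are isomorphic.
\end{enumerate}
\end{thm}

\begin{proof}
In case \ref{it:usc}, the last assertion of Theorem~\ref{thm:main-faces} shows that each normalised entropy function forms a flexible sequence of length one. The extension statement is therefore Proposition~\ref{prop:usc}. The sets $\Mmax(X)$ and $\Mmax(X')$ are nonempty closed faces, and they are proper because measures of entropy zero exist. So any affine homeomorphism between them extends to an isomorphism. Conversely, an isomorphism maps one of these faces onto the other. The final statement of \ref{it:usc} is Proposition~\ref{prop:range}. Part \ref{it:inf} follows from Theorem~\ref{thm:split} and Proposition~\ref{prop:infinite}.
\end{proof}

Since upper semicontinuity is preserved by isomorphisms, we can say exactly which of our systems share the entropy function of the full shift.

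\begin{cor}
Let $(X,T)$ have the vague specification property and $0<\htop(X)<\infty$. The pair $(\MTX,h/\htop(X))$ is isomorphic to the corresponding pair of the full $2$-shift if and only if $h$ is usc and there is exactly one measure of maximal entropy.
\end{cor}

Finally, isomorphic pairs have the same thermodynamic formalism. We write $P_X(f)=\sup_\mu(h(\mu)+\int f\,d\mu)$ for the pressure of $f\in C(X)$.

\begin{cor}
Let $\Phi$ be an isomorphism as in Theorem~\ref{thm:main-class}\ref{it:usc}, and put $c=\htop(X')/\htop(X)$. For any $f_1,\dots,f_d\in C(X)$ there are $g_1,\dots,g_d\in C(X')$ such that
\[
P_{X'}\Bigl(\sum_it_ig_i\Bigr)=c\,P_X\Bigl(\sum_it_if_i\Bigr)\qquad\text{for all }t\in\R^d,
\]
and $\Phi$ maps the equilibrium states of $\sum_it_if_i$ onto those of $\sum_it_ig_i$.
\end{cor}

\begin{proof}
Integration maps $C(X')$ onto a dense subspace of $A(\meas_{T'}(X'))$. The Birkhoff averages of $g\in C(X')$ have the same image as $g$, and their norms tend to $\max_\nu|\int g\,d\nu|$. So the map induced on the quotient by the kernel is an isometry, and hence it is onto. Choose $g_i$ with $\int g_i\,d(\Phi\mu)=c\int f_i\,d\mu$ for all $\mu$. Since $h(\Phi\mu)=c\,h(\mu)$, both assertions follow.
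\end{proof}

\end{document}
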